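# Sharp Floquet Heating Laws on Small-World Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodically driven spins on small-world networks were recently predicted to have an anomalous prethermal lifetime, $\ln\tau\sim\sqrt{\omega\ln\omega}$, and quantum spins were expected to behave similarly. Here we treat the same model rigorously and find different laws. For classical spins we prove that $\ln\tau$ is at least of order $\sqrt\omega\,\ln\omega$, for every initial state and system size. We also determine the high-temperature golden-rule heating rate, $\ln\gamma\simeq-\sqrt{8\omega/J}\,\ln(\omega/J)$, where $J$ is the bare coupling. The anomaly is therefore real in linear response, and its leading term contains no fitting parameter. For quantum spins of fixed length $S$ the anomaly disappears: $\ln\tau$ is at least of order $\omega/S$, although the coordination numbers are unbounded. We obtain corresponding results for networks with an exponential degree distribution.

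***Introduction.—*** A rapid periodic drive can hold a many-body system in a prethermal state long before it heats up. When each spin has a bounded interaction energy, this state provably survives for a time exponential in the frequency $\omega$, both for quantum [1–3] and for classical spins [4]. The proofs use the largest local energy scale in the sample. They give no information in the thermodynamic limit if the coordination numbers are unbounded.

This gap matters for simulators with programmable connectivity [5]. Guo, Pizzi, and Zhao [6] recently studied classical spins on small-world (SW) networks [7] and identified rare, highly connected sites, or hubs, as the main absorbers. They assigned a rate $e^{-\omega/(J_0c)}$ to a site of coordination number $c$, with $J_0$ fitted, and averaged over $c$. This gives $\ln\tau\simeq\sqrt{(2\omega/J_0)\ln(2\omega/J_0)}$, which fits their simulations. They expected the anomaly to extend to quantum systems. The local rate, however, is an assumption.

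Here, we remove that assumption. We confirm that hubs control classical absorption, but find that the exponent of the local rate carries an extra factor $\ln c$, which changes the asymptotic law. We further show that quantum spins heat exponentially slowly on the same networks. The table summarizes the results.

| Spins and network | $\ln\tau$ in Ref. [6] (heuristic) | Proved lower bound on $\ln\tau$ | Proved golden-rule exponent |
|---|---|---|---|
| Classical, SW | $\sim\sqrt{\lambda\ln\lambda}$ | $(1-o(1))\sqrt{\lambda/2\pi}\,\ln\lambda$ | $(1+o(1))\sqrt{8\lambda}\,\ln\lambda$ |
| Classical, exponential | $\sim\sqrt\lambda$ | $\sqrt{\lambda\ln\lambda}/C$ | $\asymp\sqrt{\lambda\ln\lambda}$ |
| Spin $S$, either network | expected anomalous | $\lambda/(CS)$ | $\asymp\lambda$ for $S=1/2$ |

Here $\lambda=\omega/J$, and $\asymp$ means equality up to constant factors. The last column refers to infinite temperature.

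***Model.—*** We use the drive of Ref. [6]. Spins $\mathbf S_i=(x_i,y_i,z_i)$ occupy the $N$ sites of a graph $G$. Each period $T=2\pi/\omega$ consists of two half-periods with Hamiltonians
$$
A=-J\sum_{\{i,j\}\in G}z_iz_j,\qquad B=g\sum_i x_i, \tag{1}
$$
where $J,g>0$. Observables obey $\dot O=\{O,H(t)\}$, with $\{x_i,y_i\}=z_i$ and cyclic permutations. Classical spins ($S=\infty$) are unit vectors. For quantum spins, $\mathbf S_i$ is the spin operator divided by $S$, and $\{O,O'\}=-iS[O,O']$. We follow the stroboscopic energy density $\varepsilon(t)=\langle H_F^{(0)}\rangle/N$, where $H_F^{(0)}=(A+B)/2$.

The network starts from a periodic hypercubic lattice in which each site owns $k$ of its $2k$ bonds. Each bond is rewired independently with probability $p\in(0,1]$: it keeps its owner, and its other end moves to site $j$ with probability $u_j$. Loops and repeated bonds, of which there are $O(1)$ on average, are discarded. We treat the two degree-heterogeneous ensembles of Ref. [6]:

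- In the SW network, $u_j=1/N$.
- In the exponential network, the $u_j$ are independent exponential variables normalized by their sum.

As $N\to\infty$, the numbers of bonds arriving at distinct sites become independent, with mean $kp$. They are Poisson in the first ensemble and geometric in the second [6,8].

We write $\mathbb E$ for the network average and $c_i$ for the coordination numbers. Constants $C$ may change from line to line. They may depend on $g/J$, $k$ and $p$, but not on $N$, $S$ or $\omega$.

***Prethermal dynamics.—*** We first bound heating under the full drive. Let $\mathcal D(t)$ be the largest change of $\varepsilon/J$ up to time $t$, maximized over all initial states.

**Theorem 1.** *For all sufficiently large $\lambda$, all $N$ and all $S\le\infty$,*
$$
\mathbb E\,\mathcal D(t)\le \frac C\lambda+\frac{2t}{T}\,e^{-\Psi}, \tag{2}
$$
*where*
$$
\Psi=\begin{cases}(1-o(1))\sqrt{\lambda/2\pi}\,\ln\lambda&\text{(SW)},\\ \sqrt{\lambda\ln\lambda}/C&\text{(exponential)}.\end{cases} \tag{3}
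$$
*The $o(1)$ term vanishes as $\lambda\to\infty$, uniformly in $N$ and $S$.*

Let $\tau$ be the time needed for $\varepsilon$ to change by a fixed amount. By Markov's inequality, $\ln(J\tau)\ge(1-o(1))\Psi$ with probability tending to one as $\lambda\to\infty$. For both networks this exceeds the prediction of Ref. [6] by a factor of order $\sqrt{\ln\lambda}$, whatever the value of $J_0$.

The proof uses a truncated Floquet Hamiltonian as a quasi-conserved energy, as in Ref. [2]. The new step is a sharp estimate of the network-averaged nested brackets of $A$ and $B$. All proofs are in the Supplementary Material (SM).

***Theory of the heating rate.—*** To see whether heating is actually anomalous, we turn to linear response, as in Ref. [1]. Take the Gibbs state of $H_F^{(0)}$ at inverse temperature $\beta$, and let $B(t)$ evolve under $H_F^{(0)}$. Define
$$
\frac1N\,\mathbb E\langle B(t)B\rangle=\int e^{i\nu t}\,d\mu(\nu),\qquad \Phi(\omega)=\mu(|\nu|\ge\omega). \tag{4}
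$$
The oscillating part of the drive is a square wave multiplying $H_F^{(0)}-B$. The golden-rule heating rate is therefore
$$
\gamma(\omega)\propto\omega^2\sum_{m\ \mathrm{odd}}\mu'(m\omega),
$$
where $\mu'$ is the spectral density. We average it over a window $[\omega,(1+\delta)\omega]$ with any fixed $\delta>0$. Statements about $\Phi$ and $\gamma$ take $N\to\infty$ before $\omega\to\infty$.

**Theorem 2.** *For classical spins at $\beta=0$ on the SW network, both $\ln\Phi$ and $\ln\gamma$ equal*
$$
-(1+o(1))\sqrt{8\lambda}\,\ln\lambda. \tag{5}
$$
*On the exponential network, $-\ln\Phi\asymp\sqrt{\lambda\ln\lambda}$. The upper bounds on $\Phi$ and $\gamma$ also hold at every fixed $\beta>0$.*

The leading term in Eq. (5) is independent of $p$, $g$ and $k$. Any nonzero rewiring probability thus produces the same asymptotic law.

A heuristic picture explains the formula. A hub with $c$ aligned neighbors precesses at frequency $h=Jc/2$, so in imaginary time $s$ its transverse components grow as $e^{hs}$. It rotates each neighbor by an angle of order $Jg\,e^{hs}/h^2$. The motion therefore stays linear until $s_c\simeq2\ln c/h$, and becomes singular shortly afterwards. Such singularities set the spectral tail [9,10], giving the local rate
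$$
\gamma_c\sim e^{-2\omega s_c}=\exp\!\left(-\frac{8\lambda\ln c}{c}\right). \tag{6}
$$
Multiplying by the Poisson weight $e^{-c\ln c}$ and maximizing gives $c^*=\sqrt{8\lambda}$ and Eq. (5).

The proof does not assume this picture. For the upper bound, we show that no other subgraph outweighs a single hub. For the lower bound, we show that the rest of the network cannot cancel a hub's contribution. This second step uses a classical counterpart of the sign-free structure that Cao found for quantum Ising models [11].

***Quantum spins.—*** Equation (6) relies on harmonics of the hub's precession up to order $\omega/h\sim\sqrt\lambda$. A quantum hub has only $2S+1$ levels, which suggests that the mechanism fails at high frequency. The next theorem confirms this.

**Theorem 3.** *For finite $S$ and either network, Eq. (2) also holds with*
$$
\Psi=\frac{\lambda}{CS}. \tag{7}
$$
*For $S=1/2$ and $\beta=0$, one has $-\ln\Phi\asymp\lambda$.*

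Quantum spins therefore keep the exponential protection of regular lattices, contrary to the expectation in Ref. [6]. On the SW network, Eq. (7) overtakes Eq. (3) at $\lambda\sim S^2\ln^2S$. The limits $S\to\infty$ and $\omega\to\infty$ give different scalings, in line with observations on lattice operator growth [12].

***Conclusion and outlook.—*** We have proved lifetime bounds for driven spins on networks with unbounded coordination numbers. For classical spins and for $S=1/2$, linear response shows matching frequency dependence. For classical SW networks we also obtained the exact leading constant in the golden-rule exponent.

The results have two limits. First, the lower bounds on heating concern linear response at infinite temperature. We have not proved that the fully driven system heats at that rate, nor closed the constant factor between Eqs. (3) and (5). Second, the laws are asymptotic, and a factor $\sqrt{\ln\lambda}$ varies little over simulated frequencies. They do not conflict with the finite-frequency fits of Ref. [6].

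Since quantum spins tolerate even an exponential degree tail, heavier tails are the natural place to look for anomalous quantum heating.

---

# Supplementary Material

We set $J=1$ and write $D_A=\{\cdot,A\}$, $D_B=\{\cdot,B\}$ and $\mathcal L=D_A+D_B$. The norm $\|\cdot\|$ is the supremum or operator norm, and $\|\cdot\|_2$ is the infinite-temperature root mean square. The moments of $\mu$ are
$$
\mu_{2n}=\int\nu^{2n}d\mu=4^{-n}N^{-1}\,\mathbb E\langle(\mathcal L^nB)^2\rangle. \tag{S.1}
$$

## SM 1. Quasi-conserved energy

In this section we reduce heating bounds to bounds on nested brackets, following the strategy of Ref. [2]. For $m\ge1$ let
$$
M_m=\max_{C_1,\dots,C_m\in\{A,B\}}\|D_{C_m}\cdots D_{C_1}B\|,\qquad f_m=(\mathbb E M_m/N)^{1/m}.
$$
Because $D_BA=-D_AB$, the number $M_m$ bounds every $m$-fold nested bracket of $A$ and $B$.

**Lemma 1.** *Suppose that $f_m\le Cm^2$ for all $m$, and that $2Tf_m\le e^{-\theta}$ for all $m\le n$, with $\theta\ge1$. Then $\mathbb E\mathcal D(t)\le CT+2(t/T)e^{-\theta n}$.*

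*Proof.* One period acts on observables as $\mathcal U=e^{TD_A/2}e^{TD_B/2}$, and both factors preserve $\|\cdot\|$. The Baker–Campbell–Hausdorff formula gives a formal series $\sum_{m\ge0}T^mq_m$ that is fixed by $\mathcal U$, with $q_0=H_F^{(0)}$.

In Dynkin's form, $q_m$ is a combination of $m$-fold nested brackets. The sum of the absolute coefficients is at most $1/(m+1)$ times the coefficient of $u^{m+1}$ in $-\ln(2-e^u)$. This function is below $1.05$ at $u=1/2$, so the sum is at most $2^{m+1}$.

Put $Q=\sum_{m<n}T^mq_m$. Then
$$
\|Q-H_F^{(0)}\|\le2\sum_{m=1}^{n-1}(2T)^mM_m .
$$
Moreover, $\|\mathcal UQ-Q\|=\|e^{TD_B/2}Q-e^{-TD_A/2}Q\|$, and all orders below $T^n$ cancel in this difference. Taylor's remainder formula, applied to each $q_m$, gives
$$
\|\mathcal UQ-Q\|\le2\sum_{m<n}T^m\,\frac{(T/2)^{n-m}}{(n-m)!}\,2^{m+1}M_n\le2(2T)^nM_n .
$$
Summing over periods and averaging,
$$
\mathbb E\mathcal D(t)\le4\sum_{m=1}^{n-1}(2Tf_m)^m+\frac{2t}T(2Tf_n)^n .
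$$
The first sum is at most $\sum_m2CTm^2e^{-(m-1)}=O(T)$. ∎

## SM 2. Upper bounds on heating

We expand nested brackets over subgraphs and average over the network. Graph expansions of operator growth on random graphs appear in Ref. [13]. Here we need to resolve the contribution of hubs to leading exponential order.

### A. Network averages

Let $F$ be a set of pairs of sites, and let $d_F(i)$ be the degree of $i$ in $F$. Each non-lattice pair of $G$ comes from a separate rewired bond, owned by one of its two ends. A union bound gives
$$
\Pr(F\subset G)\le\pi(F):=\mathbb E\prod_{\substack{\{i,j\}\in F\\ \text{non-lattice}}}kp\,(u_i+u_j).
$$
Set $K=4k$, with $\kappa=0$ for the SW network and $\kappa=1$ for the exponential network. We claim that
$$
\sum_{j:\ \{i,j\}\notin F}\pi(F\cup\{\{i,j\}\})\le K\,[1+\kappa\, d_F(i)]\,\pi(F). \tag{S.2}
$$
Lattice pairs contribute at most $2k\pi(F)$. The other pairs insert a factor at most $kp(Nu_i+1)$ inside the expectation. For the SW network, $Nu_i=1$. For the exponential network, $u$ is uniform on the simplex, so
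$$
\mathbb E\Big[Nu_i\prod_ju_j^{m_j}\Big]=\frac{N(m_i+1)}{N+\sum_jm_j}\,\mathbb E\prod_ju_j^{m_j}.
$$
Every monomial in $\pi(F)$ has $m_i\le d_F(i)$, which proves the claim.

**Lemma 2.** *The sum of $\pi(F)$ over connected $F$ with $m$ bonds containing a given site $v$ is at most $C^m$. For the SW network, the part with $d_F(v)=\Delta$ is at most $C^m/\Delta!$.*

*Proof.* Explore $F$ from $v$, processing sites in order of discovery. The $r$th site has $b_r$ bonds that are already listed, and lists its remaining $a_r$ bonds in any order. Weighting each exploration by $\prod_r1/a_r!$ counts each $F$ exactly once. We have $\sum_ra_r=\sum_rb_r=m$, so there are at most $4^m$ sequences $(a_r)$.

For a fixed sequence, apply Eq. (S.2) bond by bond. If $\kappa=0$, site $r$ contributes at most $K^{a_r}/a_r!$, and $a_1=d_F(v)$. If $\kappa=1$, it contributes at most $K^{a_r}\binom{a_r+b_r}{a_r}\le(2K)^{a_r}2^{b_r}$, and $\prod_r2^{b_r}=2^m$ for every exploration. ∎

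### B. Growth on a fixed graph

For every $S$, the derivations $D_A$ and $D_B$ act by
$$
D_Ax_i=y_i\sum_{j\sim i}z_j,\quad D_Ay_i=-x_i\sum_{j\sim i}z_j,\quad D_By_i=-gz_i,\quad D_Bz_i=gy_i,
$$
and $D_Az_i=D_Bx_i=0$.

Expand $\mathcal L^nx_i$ by the Leibniz rule. Each term is a *history* with root $i$. At step $r$, a history selects one of at most $r$ factors and replaces it, using either a bond (weight $1$) or the field (weight $g$). Its weight is the product of the step weights. Its bonds form a connected graph containing the root, and the final monomial has norm at most one.

Let $R_n(v)$ be the total weight of the $n$-step histories, with any root, whose graph contains $v$. Then
$$
M_n\le g\sum_vR_n(v). \tag{S.3}
$$

On a fixed graph, let $X_i(s)$, $Y_i(s)$ and $Z_i(s)$ be the exponential generating functions of the weights of histories starting from $x_i$, $y_i$ and $z_i$. By the Leibniz rule they solve
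$$
X_i'=\Sigma_iY_i,\qquad Y_i'=\Sigma_iX_i+gZ_i,\qquad Z_i'=gY_i,\qquad \Sigma_i=\sum_{j\sim i}Z_j, \tag{S.4}
$$
with all initial values equal to one.

**Lemma 3.** *Fix $0<\eta\le1$ and let $n$ be large. Consider a graph with at most $2n$ bonds and all degrees at most $\Delta$, where $\Delta\ge n/\ln^3n$. The total weight of $n$-step histories with a given root is at most*
$$
23\,n^2\,n!\left[\frac{\Delta}{(2-\eta)\ln n}\right]^n .
$$

*Proof.* Put $s_*=(2-\eta)\ln n/\Delta$, so that $gs_*\le1$ for large $n$. The sum $W_i=X_i+Y_i+Z_i$ satisfies $W_i'\le(\Sigma_i+g)W_i$.

Suppose that $\int_0^s\Sigma_i\le c_is+1$ for all $i$, up to some time not exceeding $s_*$. Up to that time, convexity of the exponential gives
$$
W_j\le3e^2e^{c_js}\le3e^2\left(1+\frac{c_j}{\Delta}e^{\Delta s}\right).
$$
Integrate $Z_j'\le gW_j$ twice and sum over $j\sim i$, using $\sum_{j\sim i}c_j\le4n$:
$$
\int_0^s(\Sigma_i-c_i)\le3e^2g\left(\frac{\Delta s^2}2+\frac{4n\,e^{\Delta s}}{\Delta^3}\right)\le C\left(\frac{\ln^5n}{n}+\frac{\ln^9n}{n^{\eta}}\right).
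$$
The right side is below $1/2$ for large $n$. By continuity, the supposition holds on all of $[0,s_*]$, and $X_i(s_*)\le3e^2n^2$.

The Taylor coefficients of the solution are nonnegative, so by Pringsheim's theorem the series converges at $s_*$. The $n$th coefficient of $X_i$ is thus at most $23n^2s_*^{-n}$. ∎

### C. Dominance of a single hub

Write $\overline{R_n^q}=N^{-1}\sum_v\mathbb E R_n(v)^q$.

**Proposition 4.** *For $q=1,2$, uniformly in $N$,*
$$
\big(\overline{R_n^q}\big)^{1/qn}\le
\begin{cases}(1+o(1))\,\dfrac{q\,n^2}{2e^2\ln^2n}&\text{(SW)},\\[2mm] \dfrac{Cn^2}{\ln(n+1)}&\text{(exponential)}.\end{cases} \tag{S.5}
$$

*Proof.* Any $q$ histories containing $v$ lie on a connected graph $F\ni v$ with at most $qn$ bonds. For $q\le3$, the total weight of all histories on such a graph is at most $(3n+1)\,n!\,(3n+g)^n$. Lemma 2 then gives, for both networks and all $n\ge1$,
$$
\overline{R_n^q}\le(Cn^2)^{qn}\qquad(q\le3). \tag{S.6}
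$$
For $q\le2$ and large $n$, we may use Lemma 3 with $\Delta=2n$ instead. This proves the exponential case.

For the SW network, split $R_n=R^<+R^>$, where $R^>$ collects the histories using more than $m_0=\lfloor n/\sqrt{\ln n}\rfloor$ distinct bonds.

*Many bonds.* Once a factor is selected, the field and the previously used bonds have total weight at most $n+g$. A new bond contributes at most $K$ on average, by Eq. (S.2). Each history contains at most $n+1$ sites, so
$$
\overline{R^>}\le(n+1)\,n!\sum_{m>m_0}\binom nmK^m(n+g)^{n-m}\le(Cn^2)^n\,n^{-m_0}.
$$
By the Cauchy–Schwarz inequality and Eq. (S.6),
$$
\overline{(R^>)^2}\le\big(\overline{R^>}\ \overline{R_n^3}\big)^{1/2}\le(Cn^2)^{2n}\,n^{-m_0/2}.
$$
Since $m_0\ln n\simeq n\sqrt{\ln n}$, both terms are negligible compared with the claimed bound.

*Few bonds.* Now $F$ has at most $2m_0=o(n)$ bonds. Root it at a site of maximal degree $\Delta$, and apply Lemmas 2 and 3. The factor $C^{2m_0}$ and all polynomial factors are $e^{o(n)}$, so
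$$
\overline{(R^<)^q}\le e^{o(n)}\max_\Delta\frac{(n!)^q}{\Delta!}\left[\frac{\max(\Delta,\,n/\ln^3n)}{(2-\eta)\ln n}\right]^{qn}.
$$
The values $\Delta<n/\ln^3n$ are again negligible. For the others, write $\Delta=\xi n/\ln n$. Then $\ln\Delta!\ge(1-o(1))\xi n$ uniformly in $\xi$, and $\max_\xi\xi^qe^{-\xi}=(q/e)^q$. Using Stirling's formula for $n!$ and letting $\eta\to0$ gives Eq. (S.5). ∎

### D. Proof of Theorem 1

Equations (S.3) and (S.6) give $f_m\le Cm^2$. For the SW network, choose
$$
n=\left\lfloor\tfrac12T^{-1/2}\ln(1/T)\right\rfloor,
$$
so that $Tn^2/\ln^2n\to1$ as $T\to0$. Proposition 4 with $q=1$ gives $2Tf_m\le e^{-2+o(1)}$ for all $m\le n$. Lemma 1 then applies with $\theta n=(1-o(1))\sqrt{\lambda/2\pi}\,\ln\lambda$.

For the exponential network, choose $n=\lceil\sqrt{\lambda\ln\lambda}/C\rceil$ with $C$ large, and take $\theta=1$. ∎

## SM 3. Derivation of the classical heating rate

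We first prove matching bounds on the moments and then convert them into Theorem 2.

### A. Upper bound on the moments

At $\beta=0$, the function $\mathcal L^nB$ has zero mean, and monomials on disjoint sets of sites are independent. Hence $\langle(\mathcal L^nB)^2\rangle\le g^2\sum_vR_n(v)^2$.

At $\beta>0$, integration by parts gives $\langle\{O,O'\}\rangle=\beta\langle O'\{O,H_F^{(0)}\}\rangle$. The bracket of monomials on disjoint sets of sites vanishes, so
$$
\frac\beta2\langle(\mathcal L^nB)^2\rangle=\langle\{\mathcal L^{n-1}B,\mathcal L^nB\}\rangle\le g^2n(n+1)\sum_vR_{n-1}(v)R_n(v).
$$
Define $\omega_n=n^2/(2\ln^2n)$. In both cases, Eq. (S.1), the Cauchy–Schwarz inequality and Proposition 4 with $q=2$ give
$$
\mu_{2n}\le\omega_n^{2n}e^{-4n+o(n)}\ \ \text{(SW)},\qquad \mu_{2n}\le(Cn^2/\ln n)^{2n}\ \ \text{(exponential)}. \tag{S.7}
$$

### B. Absence of cancellations

Let $\mathcal L_c$ be the generator $\mathcal L$ for an isolated star with center $0$ and $c$ leaves.

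**Lemma 5.** *On any graph, $\|\mathcal L^nB\|_2^2\ge g^2\,\#\{i:c_i\ge c\}\,\|\mathcal L_c^nx_0\|_2^2$.*

*Proof.* Let $\hat\ell_i^{\,a}$ be the angular momentum operators acting on functions on the $i$th sphere. Then
$$
-i\mathcal L=g\sum_i\hat\ell^x_i-\sum_{\{i,j\}\in G}\big(z_j\hat\ell^z_i+z_i\hat\ell^z_j\big).
$$
Take spherical harmonics $|l,m\rangle$ with Condon–Shortley phases, and use the orthonormal basis
$$
|l,0\rangle,\qquad e^\pm_{lm}=\frac{|l,-m\rangle\pm|l,m\rangle}{\sqrt2}\quad(1\le m\le l).
$$
Three operators have nonnegative matrix elements in this basis:

- The operator $-\hat\ell^z$ maps $e^\pm_{lm}$ to $m\,e^\mp_{lm}$ and annihilates $|l,0\rangle$.
- The operator $\hat\ell^x$ commutes with $m\to-m$ and couples $m$ to $m+1$ with amplitude $\frac12\sqrt{l(l+1)-m(m+1)}$.
- Multiplication by $z$ couples $l-1$ to $l$ with amplitude $\sqrt{(l^2-m^2)/(4l^2-1)}$, which is even in $m$.

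Every term of $-i\mathcal L$ is therefore entrywise nonnegative in the product basis. Also, $x$ is a positive multiple of $e^-_{11}$, so each vector $(-i\mathcal L)^nx_i$ has nonnegative components. It follows that $\|\mathcal L^nB\|_2^2\ge g^2\sum_i\|\mathcal L^nx_i\|_2^2$, and that deleting bonds can only decrease each term. For each $i$ with $c_i\ge c$, keep only $c$ bonds at $i$. ∎

### C. Growth on a star

**Lemma 6.** *Let $n/\ln^2n\le c\le n$ and $d=\binom{n+3c+4}{3c+3}$. Then*
$$
\|\mathcal L_c^nx_0\|_2^{1/n}\ge(1-o(1))\,d^{-1/2n}\,\frac{nc}{2e\ln n}.
$$

*Proof.* Start the center at $(1,0,0)$ and every leaf at $(\xi,0,\sqrt{1-\xi^2})$, with $\xi=1/\ln n$. At imaginary time $t=is$, the variables $(X,Y,Z)=(x,iy,z)$ obey Eq. (S.4) exactly, now with these initial values. All Taylor coefficients are nonnegative. The modulus of $\mathcal L_c^mx_0$ at this configuration is $m!$ times the coefficient of $s^m$ in $X_0$.

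Label a typical leaf by $1$, put $\Theta_i=\int_0^s\Sigma_i$, and write $\succeq$ for coefficientwise inequality. Dropping the nonnegative source $gZ_i$ in Eq. (S.4) gives
$$
X_i\succeq X_i(0)\cosh\Theta_i,\qquad Y_i\succeq X_i(0)\sinh\Theta_i .
$$
Let $h=c\sqrt{1-\xi^2}$, let $a$ be an odd integer with $|a-2\ln n|\le1$, and set $s_0=a/h$. We use these inequalities three times.

(i) Since $\Theta_0\succeq hs$, we have $Y_0\succeq(hs)^{a-2}/(a-2)!$. Integrating twice,
$$
\Theta_1\succeq\theta_1(s/s_0)^a,\qquad\theta_1=\frac{g\,a^a}{h^2\,a!}\ge\frac{g}{e^2\sqrt a}.
$$
The last step uses $a^a/a!\ge e^{a-1}/\sqrt a$, $e^a\ge n^2/e$ and $h\le n$.

(ii) Next, $Y_1\succeq\xi\,\Theta_1^a/a!$. Integrating twice and putting $b=a^2+2$,
$$
\Theta_0\succeq\theta_0(s/s_0)^b,\qquad\theta_0=\frac{cg\,\xi\,s_0^2\,\theta_1^a}{a!\,b(b-1)}\ge e^{-C\ln n\,\ln\ln n}.
$$

(iii) Let $r$ be the largest even integer with $n':=rb\le n$. Then $X_0\succeq\theta_0^r(s/s_0)^{n'}/r!$. Since $r=O(n/\ln^2n)$, we have $\theta_0^r/r!\ge e^{-o(n)}$. Also $n'=n-O(\ln^2n)$. Therefore
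$$
\|\mathcal L_c^{n'}x_0\|^{1/n'}\ge(1-o(1))\frac{n}{e\,s_0}=(1-o(1))\frac{nc}{2e\ln n}.
$$

It remains to pass to $\|\cdot\|_2$. The polynomials of degree at most $n+1$ on $(S^2)^{c+1}$ form a space of dimension at most $d$, invariant under the transitive action of $SO(3)^{c+1}$. The squares of a real orthonormal basis thus sum to a constant, equal to the dimension. This gives $\|P\|^2\le d\,\|P\|_2^2$ for every $P$ in the space.

Finally, Hölder's inequality for the spectral measure of $x_0$, whose mass is below one, gives $\|\mathcal L_c^nx_0\|_2^{1/n}\ge\|\mathcal L_c^{n'}x_0\|_2^{1/n'}$. Since $d\le C^n$, replacing $d^{-1/2n'}$ by $d^{-1/2n}$ costs a factor $1-o(1)$. ∎

For the SW network, choose $c=\lceil2n/\ln n\rceil$. Then $d=e^{o(n)}$, and for large $N$,
$$
\Pr(c_i\ge c)\ge\frac{e^{-kp}(kp)^c}{2\,c!}=e^{-2n-o(n)}.
$$
For the exponential network, choose $c=n$, so that $d\le C^n$ and $\Pr(c_i\ge c)\ge C^{-n}$. Lemmas 5 and 6 now give lower bounds matching Eq. (S.7). At $\beta=0$,
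$$
\mu_{2n}=\omega_n^{2n}e^{-4n+o(n)}\ \ \text{(SW)},\qquad\mu_{2n}^{1/2n}\asymp\frac{n^2}{\ln n}\ \ \text{(exponential)}. \tag{S.8}
$$

### D. Proof of Theorem 2

Consider first the SW network. We have $4n=(1+o(1))\sqrt{8\omega_n}\,\ln\omega_n$ and $\omega_{n+1}/\omega_n\to1$. Markov's inequality and Eq. (S.7) give $\Phi(\omega_n)\le e^{-4n+o(n)}$, which is the upper bound in Eq. (5) at any fixed $\beta$.

For the lower bound, fix $\rho\ne1$ and put $n'=\lfloor\rho n\rfloor$. Consider the region $|\nu|>\rho^2\omega_n$ if $\rho>1$, or $|\nu|<\rho^2\omega_n$ if $\rho<1$. By Eq. (S.8), its contribution to $\mu_{2n}$ is at most
$$
(\rho^2\omega_n)^{2n-2n'}\mu_{2n'}\le\mu_{2n}\exp\!\big[4n(\ln\rho-\rho+1)+o(n)\big].
$$
This is a vanishing fraction of $\mu_{2n}$, because $\ln\rho<\rho-1$. For any $\rho>1$, the window $\rho^{-2}\omega_n\le|\nu|\le\rho^2\omega_n$ therefore carries at least half of $\mu_{2n}$. Its mass is at least $\exp[-4n(1+\ln\rho)-o(n)]$.

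Taking $\rho$ arbitrarily close to one shows that the mass of $[\omega,(1+\delta)\omega]$ obeys Eq. (5), and hence so does $\Phi$. The window-averaged $\gamma$ lies between constant multiples of $\omega\,\mu([\omega,(1+\delta)\omega])$ and $\omega\sum_m\Phi(m\omega)$. It obeys Eq. (5) as well.

For the exponential network we use a general observation. Suppose that $\mu_{2n}^{1/2n}\asymp\phi(n)$, where $\phi$ is eventually increasing and unbounded and $\phi(2n)\le C\phi(n)$. Markov's inequality gives $\Phi(C\phi(n))\le e^{-n}$. The Cauchy–Schwarz inequality gives
$$
\mu_{2n}\le\mu_0\,\omega^{2n}+\sqrt{\mu_{4n}\Phi(\omega)},
$$
so $\Phi(\phi(n)/C)\ge\mu_{2n}^2/(4\mu_{4n})\ge e^{-Cn}$. Thus
$$
\Phi(C\phi(n))\le e^{-n},\qquad\Phi(\phi(n)/C)\ge e^{-Cn}. \tag{S.9}
$$
With $\phi(n)=n^2/\ln n$, this gives $-\ln\Phi\asymp\sqrt{\lambda\ln\lambda}$. The upper bound on $\Phi$ uses only Eq. (S.7), so it holds at every fixed $\beta$. ∎

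## SM 4. Quantum spins

In this section we prove Theorem 3.

### A. Exponentially slow heating

For finite $S$ we do not expand into monomials. Instead, we expand $D_{C_n}\cdots D_{C_1}x_i$ into nested brackets with single bond or field terms $V_1,\dots,V_n$. Each $V_r$ must touch a site already visited, and it multiplies the norm by at most $2S\|V_r\|$.

Before step $r$, at most $r$ sites have been visited, through a set $F$ of at most $r-1$ bonds. The field terms have total norm at most $gr$, and the old bonds at most $r$. By Eq. (S.2), new bonds contribute on average at most
$$
K\sum_{v\ \mathrm{visited}}[1+\kappa\,d_F(v)]\le3Kr.
$$
In contrast to the classical expansion, each visited site is counted once, however often it has been acted on. Hence
$$
\mathbb EM_n\le gN\,n!\,[2S(g+1+3K)]^n, \tag{S.10}
$$
and $f_m\le CSm$.

The bound $f_m\le Cm^2$ from SM 2 still holds. Lemma 1 with $\theta=1$ and $n=\lceil\lambda/(CS)\rceil$ proves Eq. (7) whenever $\lambda/(CS)\ge1$. In the remaining case, Eq. (7) is weaker than Theorem 1. Equation (S.10) uses only the norms and supports of the local terms, and not their Ising form.

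### B. Matching golden-rule bound for $S=1/2$

At $\beta=0$ we have $\langle(\mathcal L^nB)^2\rangle=|\langle B\,\mathcal L^{2n}B\rangle|$. Each nested bracket in $\mathcal L^{2n}B$ acts on at most $2n+1$ sites, and is orthogonal to $x_j$ for every other site $j$. The count leading to Eq. (S.10) therefore gives $\mu_{2n}^{1/2n}\le Cn$.

For the lower bound, we adapt the tree-growing argument of Bouch [14] and Cao [11]. Use Pauli strings built from $1$, $x$, $iy$ and $z$. As observed in Ref. [11], $i\mathcal L$ has nonnegative matrix elements in this basis:

- The field exchanges $iy$ and $z$, with amplitude $g$.
- A bond acts only if one end carries $x$ or $iy$ and the other carries $1$ or $z$. It then exchanges $x\leftrightarrow iy$ and $1\leftrightarrow z$, with amplitude $1$.

Suppose that $i$ is the root of a complete binary tree in $G$ with $b$ further sites. Starting from $x_i$, activate each further site $w$ in two steps: first apply the bond to its parent, then the field at $w$. Require each parent to be activated before the bonds to its children are used. Every such ordering ends at the same string, with amplitude $g^b$.

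Let $t_w$ be the size of the subtree rooted at $w$. The hook-length formula for forests counts the orderings:
$$
\frac{(2b)!}{\prod_w2t_w(2t_w-1)}\ge\frac{(2b)!}{C^b}.
$$
The inequality holds because at most $C\,b\,2^{-j}$ sites have height $j$, and these have $t_w<2^{j+1}$.

For large $N$, the tree is present with probability at least $C^{-b}$, since it suffices that each of its internal sites receives two rewired bonds. As in Lemma 5, positivity now gives $\mu_{2n}^{1/2n}\ge n/C$ for $n=2b$. Successive values of $b$ differ by a bounded factor, and $(\mu_{2n}/\mu_0)^{1/2n}$ is nondecreasing in $n$. The bound therefore extends to all large $n$.

Equation (S.9) with $\phi(n)=n$ yields $-\ln\Phi\asymp\lambda$. ∎
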